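\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A local converse theorem for non-generic representations of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and let $\sigma$ be a supercuspidal representation of a unitary group. We prove a local converse theorem for all irreducible representations of a unitary group in $n$ variables that have a Bessel or Fourier--Jacobi model with respect to $\sigma$. The representations need not be generic, tempered or unitary, and the group need not be quasi-split. Twists by $\GL_k(E)$ with $k\le\max(1,(n-\delta)/2)$ suffice, where $\delta\ge 0$ is an explicit invariant of $\sigma$. In the Bessel case we classify the representations having the model and show that this bound is attained.
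\end{abstract}

\maketitle

\section*{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields and let $G=\RU(V)$ be a unitary group in $n$ variables. To irreducible representations $\pi$ of $G$ and $\tau$ of $\GL_k(E)$ one attaches a gamma factor $\gamma(s,\pi\times\tau,\psi)$. These factors are constant on $L$-packets and on the constituents of an induced representation, so they can determine $\pi$ only after a model has been fixed. The local converse conjecture \cite[Conjecture 6.3]{JN} fixes a Whittaker model and predicts that the twists with $k\le n/2$ suffice. Baruch \cite{Ba} treated $\RU(2,1)$ and Q.~Zhang \cite{Z1} treated $\RU(2,2)$. For higher rank see Morimoto \cite{Mor} and Zhang \cite{Z2,Z3}, and for an approach through Langlands parameters see Matringe \cite{Ma}.

Many representations have no Whittaker model, and when $G$ is not quasi-split none has one. The usual substitutes are the Bessel and Fourier--Jacobi models of \cite{GGP1}. Such a model depends on a representation $\sigma$ of a second unitary group $H=\RU(W)$, which we allow to be smaller or larger than $G$. We call it a \emph{$\sigma$-model}; the definition is recalled in \S1.3. A Whittaker model is essentially a Bessel model with $\dim W\le1$.

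We prove that the converse theorem holds whenever $\sigma$ is supercuspidal, and that it often needs far fewer than $n/2$ twists. Write the Langlands parameter of $\sigma$ as $\bigoplus_i\rho_i\boxtimes S_{b_i}$, where $\rho_i$ is an irreducible representation of the Weil group $W_E$ and $S_b$ is the $b$-dimensional irreducible representation of $\SL_2(\BC)$. Put
$$\delta(\sigma)=\sum_i(b_i-1)\dim\rho_i .$$

\begin{thmA}[Local converse theorem]
Let $\sigma$ be an irreducible supercuspidal representation of $H$, and let $\pi,\pi'$ be irreducible smooth representations of $G$ having a $\sigma$-model. Then $n\ge\delta(\sigma)$. If
$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)$$
for all irreducible supercuspidal representations $\tau$ of $\GL_k(E)$ with
$$1\le k\le\max\Big(1,\frac{n-\delta(\sigma)}2\Big),$$
then $\pi\cong\pi'$.
\end{thmA}

There is no hypothesis on $p$, on the ramification of $E/F$, or on central characters. For an example, let $\sigma$ be the supercuspidal representation with parameter $S_2\oplus S_4\oplus\dots\oplus S_{2t}$, so that $\dim W=t^2+t$ and $\delta(\sigma)=t^2$. For the Bessel model with $n=t^2+t+1$, twists of rank about $\sqrt n/2$ suffice. For odd $n$ with $t^2\le n\le t^2+3$, twists by characters suffice.

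A consequence of Theorem A is that among all representations of $G$ with a given infinitesimal parameter, at most one has a $\sigma$-model. This applies in particular to every $L$-packet, generic or not. Our second result says which infinitesimal parameters occur. To a semisimple representation $\kappa$ of $W_E$ we attach in \eqref{eq:Theta} an explicit Langlands parameter $\Theta(\kappa)$, depending on $\sigma$.

\begin{thmB}
In the Bessel case, the irreducible representations of $G$ having a $\sigma$-model correspond bijectively to the semisimple representations $\kappa$ of $W_E$ that have dimension $n-\delta(\sigma)$, are conjugate self-dual of sign $(-1)^{n-1}$, and contain the infinitesimal parameter of $\Theta(\kappa)$.
\end{thmB}

The bijection is given in Theorem \ref{thm:main}. We use it to show that the bound in Theorem A is attained for every supercuspidal parameter; compare \cite{AdS} for the generic case. We also show, already for $\RU(2,2)$, that the converse theorem can fail when $\sigma$ is tempered but not supercuspidal.

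The proof has two steps. The first replaces Rodier's heredity theorem \cite{Ro}: the multiplicity of the $\sigma$-model in an induced representation cannot exceed its value at a general member of the inducing family. For related results on induced representations and families see \cite{MW,AiS}, and for Hecke algebra descriptions of Bessel modules see \cite{CS}. The second step recovers the cuspidal support of $\pi$ from its gamma factors, by comparing the Gan--Gross--Prasad signs with M\oe glin's description of supercuspidal representations. Root number computations of this kind were used by Jiang and L.~Zhang \cite{JZ} for local descents and by Atobe and Gan \cite{AG} for theta lifts. Shortening the $\SL_2$-blocks by one, which produces $\delta(\sigma)$, is also reminiscent of the relevance condition of \cite{GGP2}.

For tempered $\pi$ and $\pi'$, with twists up to rank $n/2$, Theorem A follows at once from the local Gan--Gross--Prasad theorem and the converse theorem for general linear groups. What is added here is the removal of every hypothesis on the representations, the smaller range of twists, and Theorem B. We fall short of a purely local proof like those of \cite{Ba,Z1}: we use the endoscopic classification and the tempered Gan--Gross--Prasad theorem, and we obtain no new proof of the generic case.

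In \S1 we state the results that we use. Induced representations are treated in \S2 and root numbers in \S3. The two theorems are proved in \S4. In \S5 we discuss sharpness and the hypothesis on $\sigma$.

\section*{Notations}

Representations of $p$-adic groups are smooth and complex, and parabolic induction is normalized. We write $\tau_1\times\dots\times\tau_r\rtimes\pi_0$ for induction to a unitary group. Irreducible supercuspidal representations of $\GL_k(E)$ are identified with irreducible $k$-dimensional representations of $W_E$, and $|\cdot|$ is the absolute value of $E$.

For a representation $A$ of $W_E\times\SL_2(\BC)$, we denote its dual by $A^\vee$ and its conjugate dual by $A^*$. Its \emph{infinitesimal parameter} $\lambda(A)$ is the representation of $W_E$ defined additively by
$$\lambda(\rho\boxtimes S_a)=\rho|\cdot|^{(a-1)/2}\oplus\rho|\cdot|^{(a-3)/2}\oplus\dots\oplus\rho|\cdot|^{(1-a)/2}.$$
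We put $S_0=0$ and write $\rho$ for $\rho\boxtimes S_1$.

An irreducible conjugate self-dual representation has a sign $\pm1$ \cite[\S3]{GGP1}. The sign of $\rho\boxtimes S_a$ is $(-1)^{a-1}$ times that of $\rho$. A semisimple $A$ is \emph{conjugate self-dual of sign $e$} if $A\cong A^*$ and its irreducible summands of sign $-e$ have even multiplicity.

Finally, $\psi$ is a nontrivial additive character of $E$.

\section{Gamma factors and models}

\subsection{Langlands parameters}
The local Langlands correspondence \cite{Mok,KMSW,CZ}, summarized in \cite[\S2]{GI}, attaches to an irreducible representation $\pi$ of $\RU(V)$ a pair $(\varphi_\pi,\eta_\pi)$. Here $\varphi_\pi$ is an $n$-dimensional representation of $W_E\times\SL_2(\BC)$, conjugate self-dual of sign $(-1)^{n-1}$. The function $\eta_\pi$ assigns $\pm1$ to each isomorphism class of irreducible summands of $\varphi_\pi$ of that sign. As $V$ runs through the two spaces of dimension $n$, every such pair occurs exactly once. We put $\lambda_\pi=\lambda(\varphi_\pi)$.

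We need three properties. For the first two see \cite{Moe,AMS}.

\begin{enumerate}
\item[(L1)] The representation attached to $(\varphi,\eta)$ is supercuspidal if and only if $\varphi$ is a multiplicity-free sum of irreducible representations of sign $(-1)^{n-1}$ and, whenever $\rho\boxtimes S_a\subset\varphi$ with $a\ge2$,
$$\rho\boxtimes S_{a-2}\subset\varphi\qquad\text{and}\qquad\eta(\rho\boxtimes S_a)=-\eta(\rho\boxtimes S_{a-2}).$$
Here $\eta(0)=1$. We call such a pair \emph{cuspidal}.

\item[(L2)] If $\pi$ is a subquotient of $\tau_1\times\dots\times\tau_r\rtimes\pi_0$, with $\pi_0$ and all $\tau_i$ supercuspidal, then $\lambda_\pi=\lambda_{\pi_0}\oplus\bigoplus_i(\tau_i\oplus\tau_i^*)$.

\item[(L3)] If moreover each $\tau_i$ is unitary and not conjugate self-dual, then this induced representation is irreducible and tempered. Its pair is $\big(\varphi_{\pi_0}\oplus\bigoplus_i(\tau_i\oplus\tau_i^*),\eta_{\pi_0}\big)$.
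\end{enumerate}

A change of normalization of the correspondence multiplies $\eta$ by a function $\alpha\mapsto(\pm1)^{\dim\alpha}$, which does not affect these properties.

\subsection{Gamma factors}
For $\tau$ supercuspidal we set
$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\varphi_\pi\otimes\tau,\psi)=\gamma(s,\lambda_\pi\otimes\tau,\psi).$$
This is the Rankin--Selberg gamma factor of the base change of $\pi$.

\begin{thm}[Jacquet--Liu \cite{JL}, Chai \cite{Ch}]\label{thm:JL}
Let $\kappa,\kappa'$ be semisimple representations of $W_E$ of dimension $d$. If $\gamma(s,\kappa\otimes\tau,\psi)=\gamma(s,\kappa'\otimes\tau,\psi)$ for all irreducible $\tau$ of dimension at most $\max(1,d/2)$, then $\kappa\cong\kappa'$.
\end{thm}

This is the converse theorem for the generic representations of $\GL_d(E)$ with cuspidal supports $\kappa$ and $\kappa'$. Their central characters agree by \cite[Corollary 2.7]{JNS}.

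\subsection{Bessel and Fourier--Jacobi models}\label{ss:models}
Let $V$ and $W$ be nondegenerate spaces over $E$, one contained in the other, and put $G=\RU(V)$, $H=\RU(W)$ and $n=\dim V$. There are two cases.

\begin{enumerate}
\item[(B)] The spaces are Hermitian, and the orthogonal complement of the smaller one is the sum of a line and a split space. We put $\mu=1$.

\item[(FJ)] The spaces are skew-Hermitian, and the orthogonal complement is split. We fix a character $\mu$ of $E^\times$ whose restriction to $F^\times$ is the quadratic character of $E/F$.
\end{enumerate}

Let $G_0$ be the smaller of the two groups. In \cite[\S12]{GGP1} one defines a closed unimodular subgroup $J=G_0\ltimes N$ of the larger group, with $N$ unipotent, and a smooth unitary representation $\nu$ of $J$. In case (B), $\nu$ is a generic character of $N$, extended trivially to $G_0$. In case (FJ), it is the Weil representation attached to $\mu$, tensored with a generic character. The inclusion of $J$ and its projection onto $G_0$ embed $J$ in $G\times H$.

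From now on $\sigma$ is an irreducible supercuspidal representation of $H$. For a smooth representation $\pi$ of $G$, define
$$D(\pi)=(\pi\otimes\sigma\otimes\bar\nu)_J,\qquad m(\pi)=\dim D(\pi),$$
where the subscript denotes coinvariants. We say that $\pi$ \emph{has a $\sigma$-model} if $D(\pi)\neq0$.

Put $\Sigma=\varphi_\sigma^\vee\otimes\mu$. In both cases $\Sigma$ has sign $(-1)^n$. We regard $\eta_\sigma$ as a function $\eta$ on the irreducible summands of $\Sigma$. Then $\Sigma$ is multiplicity-free and $(\Sigma,\eta)$ satisfies the displayed conditions of (L1).

Let $\psi_0$ be the nontrivial character of $E/F$ prescribed for the pair $(V,W)$ in \cite[\S17]{GGP1}, and normalize the correspondence as is done there. Write
$$\varepsilon(A)=\varepsilon(1/2,A,\psi_0),\qquad\pair{A,B}=\varepsilon(A\otimes B^\vee).$$
By \cite[Proposition 5.1]{GGP1} we have $\varepsilon(A)=\pm1$ if $A$ is conjugate self-dual, and
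\begin{equation}\label{eq:hyp}
\varepsilon(A\oplus A^*)=1\quad\text{for every }A.
\end{equation}

A pair $(\varphi,\eta')$ of sign $(-1)^{n-1}$ is \emph{linked to $\sigma$} if
\begin{equation}\label{eq:link}
\eta'(\alpha)=\pair{\alpha,\Sigma}\qquad\text{and}\qquad\eta(\beta)=\pair{\varphi,\beta}
\end{equation}
for all irreducible $\alpha\subset\varphi$ of sign $(-1)^{n-1}$ and all irreducible $\beta\subset\Sigma$.

\begin{thm}[Beuzart-Plessis \cite{BP1,BP2}, Gan--Ichino \cite{GI}]\label{thm:GGP}
Let $\pi$ be an irreducible tempered representation of $G$. Then $m(\pi)=1$ if $(\varphi_\pi,\eta_\pi)$ is linked to $\sigma$, and $m(\pi)=0$ otherwise. Every $n$-dimensional tempered pair linked to $\sigma$ belongs to the space $V$.
\end{thm}

This is Conjecture 17.3 of \cite{GGP1}; the reduction of the Fourier--Jacobi case to equal rank is in \cite[\S19]{GGP1}. The last assertion holds because the distinguished member of a Vogan packet lives on a relevant pair of spaces, and in such a pair $W$ determines $V$.

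For Theorem B we also need the explicit functional in case (B). Let $\pi$ be irreducible and tempered. Take $x\in\pi\otimes\sigma$, a vector $x'$ of the contragredient, and $h\in G_0$. By \cite[Proposition 3.1]{Liu}, the integral
\begin{equation}\label{eq:stable}
\int_{N'}x'\big((\pi\otimes\sigma)(uh)x\big)\,\bar\nu(u)\,du
\end{equation}
is independent of the compact open subgroup $N'\subset N$ once $N'$ is large. Let $\CL_\pi(x,x')$ be the integral of this stable value over $h\in G_0$.

\begin{thm}[{\cite[Th\'eor\`eme 14.3.1]{BP1}}]\label{thm:int}
For each $x'$, the functional $\CL_\pi(\cdot,x')$ lies in $\Hom_J(\pi\otimes\sigma,\nu)$. If $m(\pi)\ne0$, then $\CL_\pi\ne0$.
\end{thm}

\section{Induced representations}

\begin{lem}\label{lem:exact}
The functor $D$ is exact on the category of all smooth representations of $G$.
\end{lem}

\begin{proof}
The center of $H$ is compact, so the supercuspidal representation $\sigma^\vee$ is injective. The linear dual of $(A\otimes\sigma)_H$ is $\Hom_H(A,\sigma^\vee)$. Hence $A\mapsto(A\otimes\sigma)_H$ is exact.

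If $G_0=H$, then
$$D(\pi)=\big((\pi\otimes\bar\nu)_N\otimes\sigma\big)_H,$$
and taking $N$-coinvariants is exact because $N$ is a union of compact subgroups. If $G_0=G$, then $J$ is a closed unimodular subgroup of $H$, and Frobenius reciprocity gives
$$D(\pi)=\big(\mathrm{ind}_J^H(\pi\otimes\bar\nu)\otimes\sigma\big)_H .$$
Compact induction is exact, so the lemma follows in this case too.
\end{proof}

\begin{prop}\label{prop:her}
Let $I=\tau_1\times\dots\times\tau_r\rtimes\pi_0$ be a representation of $G$ induced from irreducible supercuspidal data, not necessarily unitary.
\begin{enumerate}
\item We have $m(I)\le1$. If $m(I)=1$, then $(\varphi_{\pi_0},\eta_{\pi_0})$ is linked to $\sigma$.
\item In case (B), if $(\varphi_{\pi_0},\eta_{\pi_0})$ is linked to $\sigma$, then $m(I)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau_i^0$ be a unitary unramified twist of $\tau_i$. Let $\CT\cong(\BC^\times)^r$ be the torus of $r$-tuples $\chi=(\chi_i)$ of unramified characters, and let $R=\BC[\CT]$. Put
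$$I(\chi)=\tau_1^0\chi_1\times\dots\times\tau_r^0\chi_r\rtimes\pi_0 .$$
Then $I$ is a member of this family.

Let $\CT^0$ be the set of unitary $\chi$ for which no $\tau^0_i\chi_i$ is conjugate self-dual. It has full measure in the compact torus, so it is not contained in a countable union of proper Zariski closed subsets of $\CT$. By (L3), \eqref{eq:hyp} and Theorem \ref{thm:GGP},
\begin{equation}\label{eq:m0}
m(I(\chi))=m_0\qquad(\chi\in\CT^0),
\end{equation}
where $m_0=1$ if the pair of $\pi_0$ is linked to $\sigma$, and $m_0=0$ otherwise.

Restriction to a special maximal compact subgroup realizes all $I(\chi)$ on one space $\CI$ of countable dimension. They are the specializations of a smooth $R$-linear representation $I_R$ on $\CI\otimes R$. Put $\CM=D(I_R)$. For every $R$-module $A$,
$$\CM\otimes_RA=D(I_R\otimes_RA).$$
Since $I_R$ is free over $R$, Lemma \ref{lem:exact} shows that $\CM$ is flat. Its fibre at the maximal ideal $\fm_\chi$ is $\CM/\fm_\chi\CM=D(I(\chi))$.

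(1) The module $\CM$ is countably generated and torsion-free, so it becomes free after countably many nonzero elements of $R$ are inverted. Some $\chi\in\CT^0$ is a zero of none of them. By \eqref{eq:m0}, $\CM$ therefore has rank $m_0$.

In a flat module over a local ring, elements that are linearly independent modulo the maximal ideal are linearly independent \cite[Theorem 7.10]{Mat}. Thus every fibre of $\CM$ has dimension at most $m_0$. This proves (1).

(2) Assume that $m_0=1$. We construct a nonzero $R$-linear map $\CM\to R$. Exhaust $N$ by compact open subgroups $N_1\subset N_2\subset\cdots$. Fix $x\in\CI\otimes\sigma$ and $x'\in\CI^\vee\otimes\sigma^\vee$, and consider \eqref{eq:stable} with $\pi=I(\chi)$ and $N'=N_i$.

For each $h$ this integral is a regular function of $\chi$. As a function of $h$, it is right invariant under a compact open subgroup and vanishes outside a compact set. Both may be chosen independently of $\chi$ and $i$, the latter because the matrix coefficients of $\sigma$ have compact support. Its integral over $G_0$ is therefore a finite sum, and defines an element $P_i\in R$.

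For each $\chi\in\CT^0$ the sequence $P_i(\chi)$ is eventually equal to $\CL_{I(\chi)}(x,x')$. So $\CT^0$ is covered by the countably many Zariski closed sets
$$\{\chi: P_j(\chi)=P_i(\chi)\text{ for all }j\ge i\}.$$
One of them must be all of $\CT$. Hence the sequence $P_i$ is eventually constant in $R$. Call its limit $\CL(x,x')$.

Extend $\CL(\cdot,x')$ to an $R$-linear map $I_R\otimes\sigma\to R$. By Theorem \ref{thm:int} it is $(J,\nu)$-equivariant after evaluation at each point of $\CT^0$. It is therefore equivariant, and factors through $\CM$. By the same theorem it is nonzero for a suitable $x'$.

Its image is then a nonzero ideal $\mathfrak a$ of the Noetherian domain $R$. For every $\chi\in\CT$, the fibre $\CM/\fm_\chi\CM$ maps onto $\mathfrak a/\fm_\chi\mathfrak a$, which is nonzero by Nakayama's lemma. Together with (1), this gives $m(I)=1$.
\end{proof}

\section{Root numbers and cuspidal pairs}

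\subsection{A root number formula}

\begin{lem}\label{lem:root}
Let $\alpha=\rho\boxtimes S_a$ and $\beta=\rho'\boxtimes S_b$ be irreducible conjugate self-dual representations of opposite signs. Then
\begin{equation}\label{eq:root}
\pair{\alpha,\beta}=\pair{\rho,\rho'}^{ab}\cdot
\begin{cases}(-1)^{\min(a,b)}&\text{if }\rho\cong\rho',\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Consequently:
\begin{enumerate}
\item if $a\ge2$, the signs $\pair{\rho\boxtimes S_a,\beta}$ and $\pair{\rho\boxtimes S_{a-2},\beta}$ differ exactly when $\beta\cong\rho\boxtimes S_{a-1}$;
\item if $b\ge2$, the signs $\pair{\alpha,\rho'\boxtimes S_b}$ and $\pair{\alpha,\rho'\boxtimes S_{b-2}}$ differ exactly when $\alpha\cong\rho'\boxtimes S_{b-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=\rho\otimes\rho'^\vee$ and $\Delta=\det(-\mathrm{Frob}\mid A^{I_E})$, where $I_E$ is the inertia group. By \cite[\S5]{GGP1}, $\varepsilon(A\boxtimes S_c)=\varepsilon(A)^c\Delta^{c-1}$. The representation $S_a\otimes S_b$ has $\min(a,b)$ irreducible summands, so
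$$\pair{\alpha,\beta}=\varepsilon(A)^{ab}\Delta^{ab-\min(a,b)}.$$

Since $A\cong A^*$, the multiset of Frobenius eigenvalues on $A^{I_E}$ is stable under inversion. A pair $z,z^{-1}$ with $z\ne\pm1$ contributes $1$ to $\Delta$, and so does an eigenvalue $-1$. The eigenvalue $1$ occurs once if $\rho\cong\rho'$ and does not occur otherwise. Thus $\Delta=-1$ in the first case and $\Delta=1$ in the second.

If $\rho\cong\rho'$, the hypothesis on signs makes $a+b$ odd, so $ab$ is even. This proves \eqref{eq:root}. The formula remains true when $a$ or $b$ is $0$.

For (1), we have $\pair{\rho,\rho'}^2=1$, so only the case $\rho\cong\rho'$ matters. The difference $\min(a,b)-\min(a-2,b)$ equals $0$, $1$ or $2$ according as $b\le a-3$, $b=a-1$ or $b\ge a+1$. The proof of (2) is symmetric.
\end{proof}

\subsection{The cuspidal pairs linked to $\sigma$}
Define
$$\Sigma^-=\bigoplus_{\rho\boxtimes S_b\subset\Sigma}\rho\boxtimes S_{b-1}.$$
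It has sign $(-1)^{n-1}$ and dimension $\delta(\sigma)$. For an irreducible conjugate self-dual representation $\rho$ of $W_E$, let $b_\rho\ge0$ be the largest $b$ with $\rho\boxtimes S_b\subset\Sigma$.

We call $\rho$ \emph{of the first kind} if it has sign $(-1)^{n-1}$; then $b_\rho$ is even. We call it \emph{of the second kind} if $\rho\boxtimes S_1\subset\Sigma$; then $\rho$ has sign $(-1)^n$ and $b_\rho$ is odd. These are exactly the $\rho$ for which $\rho\boxtimes S_{b_\rho+1}$ has sign $(-1)^{n-1}$. For a finite set $X$ of representations of these two kinds, put
$$\Theta_X=\bigoplus_{\rho\in X}\rho\boxtimes S_{b_\rho+1}.$$

Now let $\kappa$ be a semisimple conjugate self-dual representation of $W_E$. Let $X(\kappa)$ consist of
\begin{itemize}
\item the $\rho$ of the first kind that have odd multiplicity in $\kappa$, and
\item the $\rho$ of the second kind for which $\pair{\Sigma^-\oplus\kappa,\rho}\ne\eta(\rho)$.
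\end{itemize}
We define
\begin{equation}\label{eq:Theta}
\Theta(\kappa)=\Theta_{X(\kappa)}.
\end{equation}
A conjugate self-dual irreducible representation has even multiplicity in $\tau\oplus\tau^*$. Together with \eqref{eq:hyp}, this gives
\begin{equation}\label{eq:Xinv}
X(\kappa\oplus\tau\oplus\tau^*)=X(\kappa).
\end{equation}

\begin{prop}\label{prop:cusp}
A pair $(\varphi_0,\eta_0)$ with $\dim\varphi_0\equiv n\pmod 2$ is cuspidal and linked to $\sigma$ if and only if
$$\varphi_0=\Sigma^-\oplus\Theta_X,\qquad\eta_0=\pair{\,\cdot\,,\Sigma}$$
for a set $X$ satisfying $X=X(\lambda(\Theta_X))$.
\end{prop}

\begin{proof}
Suppose first that $(\varphi_0,\eta_0)$ is cuspidal and linked to $\sigma$. Let $\rho\boxtimes S_b\subset\Sigma$ with $b\ge2$. By (L1) for $\sigma$ and by \eqref{eq:link}, the signs $\pair{\varphi_0,\rho\boxtimes S_b}$ and $\pair{\varphi_0,\rho\boxtimes S_{b-2}}$ differ. Lemma \ref{lem:root}(2) then gives $\rho\boxtimes S_{b-1}\subset\varphi_0$. Hence $\Sigma^-\subset\varphi_0$.

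In the same way, (L1) for $(\varphi_0,\eta_0)$ and Lemma \ref{lem:root}(1) show that $\rho\boxtimes S_a\subset\varphi_0$ with $a\ge2$ implies $\rho\boxtimes S_{a-1}\subset\Sigma$. So every summand $\rho\boxtimes S_a$ of $\varphi_0$ has $a\le b_\rho+1$ and $a\equiv b_\rho+1\pmod 2$. If $a<b_\rho+1$, this summand already lies in $\Sigma^-$. Since $\varphi_0$ is multiplicity-free, we get $\varphi_0=\Sigma^-\oplus\Theta_X$ for some $X$. Also $\eta_0=\pair{\,\cdot\,,\Sigma}$, by \eqref{eq:link}.

Conversely, let $(\varphi_0,\eta_0)$ have this form for an arbitrary $X$. Then $\varphi_0$ is multiplicity-free. If $\rho\boxtimes S_a\subset\varphi_0$ with $a\ge2$, then $\rho\boxtimes S_{a-2}\subset\varphi_0$, and $\rho\boxtimes S_{a-1}$ occurs exactly once in $\Sigma$. By Lemma \ref{lem:root}(1), the pair is cuspidal.

It remains to decide when $\eta=\pair{\varphi_0,\,\cdot\,}$. For $\rho\boxtimes S_b\subset\Sigma$ with $b\ge2$, both functions change sign when $b$ is replaced by $b-2$. For $\eta$ this is (L1), and for the other function it is Lemma \ref{lem:root}(2). Both take the value $1$ at $b=0$. So they are equal if and only if they agree at $b=1$, that is, at every $\rho$ of the second kind.

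For such $\rho$ and any conjugate self-dual irreducible $\rho'$, we have $\pair{\lambda(\rho'\boxtimes S_a),\rho}=\pair{\rho',\rho}^a$, because the exponents in $\lambda(\rho'\boxtimes S_a)$ sum to zero. Hence \eqref{eq:root} gives
$$\pair{\varphi_0,\rho}=\pair{\Sigma^-\oplus\lambda(\Theta_X),\rho}\cdot
\begin{cases}-1&\text{if }\rho\in X,\\ 1&\text{if }\rho\notin X.\end{cases}$$
The pair is therefore linked to $\sigma$ if and only if $X$ and $X(\lambda(\Theta_X))$ have the same elements of the second kind.

The two sets always have the same elements of the first kind. Indeed, a conjugate self-dual $\rho$ occurs in $\lambda(\rho'\boxtimes S_a)$ only if $\rho\cong\rho'$ and $a$ is odd, and then it occurs once.
\end{proof}

\section{Proof of the local converse theorem}

\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible representation of $G$ having a $\sigma$-model. Then
$$\lambda_\pi=\lambda(\Sigma^-)\oplus\kappa_\pi,$$
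where $\kappa=\kappa_\pi$ is a semisimple representation of $W_E$ satisfying
\begin{equation}\label{eq:cond}
\dim\kappa=n-\delta(\sigma),\qquad\kappa\text{ is conjugate self-dual of sign }(-1)^{n-1},\qquad\lambda(\Theta(\kappa))\subset\kappa .
\end{equation}
The map $\pi\mapsto\kappa_\pi$ is injective. In case (B), its image is the set of all semisimple $\kappa$ satisfying \eqref{eq:cond}.
\end{thm}

\begin{proof}
Realize $\pi$ as a subquotient of $I=\tau_1\times\dots\times\tau_r\rtimes\pi_0$ with supercuspidal data. By Lemma \ref{lem:exact}, $m(I)\ne0$. By Proposition \ref{prop:her}(1), the pair of $\pi_0$ is linked to $\sigma$. Proposition \ref{prop:cusp} gives $\varphi_{\pi_0}=\Sigma^-\oplus\Theta_X$ with $X=X(\lambda(\Theta_X))$. By (L2), $\lambda_\pi=\lambda(\Sigma^-)\oplus\kappa_\pi$ with
\begin{equation}\label{eq:kappa}
\kappa_\pi=\lambda(\Theta_X)\oplus\bigoplus_i(\tau_i\oplus\tau_i^*).
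\end{equation}
By \eqref{eq:Xinv} we have $X=X(\kappa_\pi)$, and \eqref{eq:cond} follows.

\emph{Injectivity.} We have just seen that $\kappa_\pi$ determines $X$. It therefore determines $\varphi_{\pi_0}$ and $\eta_{\pi_0}=\pair{\,\cdot\,,\Sigma}$, and hence $\pi_0$. By \eqref{eq:kappa} it also determines the $\tau_i$, up to permutation and to replacing some $\tau_i$ by $\tau_i^*$. These operations are realized by the Weyl group of $G$. Thus $\kappa_\pi$ determines the cuspidal support of $\pi$.

If $\pi'$ has a $\sigma$-model and $\kappa_{\pi'}\cong\kappa_\pi$, then $\pi'$ is also a subquotient of $I$. If it were not isomorphic to $\pi$, Lemma \ref{lem:exact} would give
$$m(I)\ge m(\pi)+m(\pi')\ge2.$$
This contradicts Proposition \ref{prop:her}(1).

\emph{Surjectivity in case} (B). Let $\kappa$ satisfy \eqref{eq:cond}, and put $X=X(\kappa)$. Consider the complement of $\lambda(\Theta_X)$ in $\kappa$. It is isomorphic to its conjugate dual, and every conjugate self-dual irreducible representation has even multiplicity in it. For sign $(-1)^{n-1}$ this follows from the definition of $X$, and for sign $(-1)^n$ it follows from the sign of $\kappa$. Hence
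$$\kappa=\lambda(\Theta_X)\oplus\bigoplus_i(\tau_i\oplus\tau_i^*)$$
for some irreducible $\tau_i$. By \eqref{eq:Xinv}, $X=X(\lambda(\Theta_X))$.

The parameter $\Sigma^-\oplus\Theta_X$ has dimension $n-2\sum_i\dim\tau_i$. Proposition \ref{prop:cusp} and (L1) provide a supercuspidal representation $\pi_0$ with this parameter, whose pair is linked to $\sigma$.

Let $I=\tau_1\times\dots\times\tau_r\rtimes\pi_0$. It is a representation of $\RU(V')$ for some $n$-dimensional space $V'$. By (L3) and \eqref{eq:hyp}, a general unitary member of its inducing family is tempered and linked to $\sigma$. Theorem \ref{thm:GGP} therefore gives $V'\cong V$.

By Proposition \ref{prop:her}(2), $m(I)=1$. So some irreducible subquotient $\pi$ of $I$ has a $\sigma$-model, and $\kappa_\pi=\kappa$ by (L2).
\end{proof}

Theorem B is contained in Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm:main}, $n-\delta(\sigma)=\dim\kappa_\pi\ge0$, and
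$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\lambda(\Sigma^-)\otimes\tau,\psi)\,\gamma(s,\kappa_\pi\otimes\tau,\psi).$$
The same formula holds for $\pi'$. The first factor on the right is a nonzero function depending only on $\sigma$ and $\tau$, so it cancels. Theorem \ref{thm:JL} with $d=n-\delta(\sigma)$ gives $\kappa_\pi\cong\kappa_{\pi'}$. By Theorem \ref{thm:main}, $\pi\cong\pi'$.
\end{proof}

\section{Concluding remarks}

\subsection{The number of twists}

\begin{prop}
Assume case (B), and suppose that $k=\lfloor(n-\delta(\sigma))/2\rfloor\ge2$. There are a relevant pure inner form $(V',W')$ of $(V,W)$ and a supercuspidal representation $\sigma'$ of $\RU(W')$ with $\varphi_{\sigma'}=\varphi_\sigma$ having the following property. Infinitely many irreducible representations of $\RU(V')$ have a $\sigma'$-model and share their gamma factors for all twists of rank less than $k$.
\end{prop}

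\begin{proof}
If $n-\delta(\sigma)$ is even, put $\kappa_0=0$. Otherwise let $\kappa_0$ be a character of sign $(-1)^{n-1}$ with $b_{\kappa_0}=0$.

Define $\eta'=\pair{\Sigma^-\oplus\kappa_0,\,\cdot\,}$ on the summands of $\Sigma$. By Lemma \ref{lem:root}(2) and (L1), it defines a supercuspidal representation $\sigma'$ with parameter $\varphi_\sigma$.

Let $\tau$ be a unitary irreducible representation of $W_E$ of dimension $k$ and Swan conductor $1$, that is, the parameter of a simple supercuspidal representation. By construction, $\sigma'$ is the second component of the Gan--Gross--Prasad distinguished pair for the parameters $\Sigma^-\oplus\kappa_0\oplus\tau\oplus\tau^*$ and $\varphi_\sigma$. So its space $W'$ belongs to a relevant pair $(V',W')$.

For real $t>0$, put
$$\kappa_t=\kappa_0\oplus\tau|\cdot|^t\oplus\tau^*|\cdot|^{-t}.$$
Relative to $\sigma'$ we have $\Theta(\kappa_t)=\kappa_0$. Theorem \ref{thm:main} therefore gives pairwise non-isomorphic representations $\pi_t$ with a $\sigma'$-model and $\kappa_{\pi_t}=\kappa_t$.

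Let $\xi$ be irreducible of dimension less than $k$. Its slope has denominator less than $k$, whereas $\tau$ and $\tau^*$ have slope $1/k$. Hence $\tau\otimes\xi$ and $\tau^*\otimes\xi$ have no inertia invariants and have the same conductor. Their gamma factors are then monomials in $q_E^{-s}$ of the same degree, where $q_E$ is the order of the residue field. So
$$\gamma(s+t,\tau\otimes\xi,\psi)\,\gamma(s-t,\tau^*\otimes\xi,\psi)$$
is independent of $t$, and so is $\gamma(s,\pi_t\times\xi,\psi)$.
\end{proof}

\subsection{When $\sigma$ is not supercuspidal}
The hypothesis on $\sigma$ cannot be weakened to temperedness, even if twists of every rank are allowed. Take $G=\RU(2,2)$ and $H=\RU(2,1)$, with $V=W\oplus Ee$. Let $\chi$ be a unitary character of $E^\times$ that is not conjugate self-dual. Induce from the Siegel parabolic subgroup to form
$$I_1=(\chi\circ\det)\rtimes1,\qquad I_2=(\mathrm{St}\otimes\chi)\rtimes1,$$
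where $\mathrm{St}$ is the Steinberg representation of $\GL_2(E)$. Let $\xi$ be a character of $\RU(1)$, and let $\sigma$ be the contragredient of the irreducible tempered principal series $\chi\rtimes\xi$ of $H$.

Every isotropic plane of $V$ has the form $\ell\oplus E(w+e)$, where $\ell\subset W$ is an isotropic line and $w\in\ell^\perp\cap W$ satisfies $(w,w)=-(e,e)$. By Witt's theorem, $H$ is transitive on these planes. The stabilizer is the subgroup of a Borel subgroup that acts trivially on $(\ell^\perp\cap W)/\ell$. The two modulus characters agree on it, so
$$I_1|_H=\bigoplus_{\xi'}\chi\rtimes\xi',$$
where $\xi'$ runs over the characters of $\RU(1)$. Since $I_1$ is unitary, one of its irreducible summands $\pi$ has a $\sigma$-model. This $\pi$ is not generic.

The representation $\pi'=I_2$ is irreducible, tempered and generic, and it is the only member of its Vogan packet. Also $\sigma$ is the only member of its packet on $H$. The Gan--Gross--Prasad theorem \cite{BP1}, which holds for any pair of tempered parameters, shows that $\pi'$ has a $\sigma$-model.

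Thus $\pi$ and $\pi'$ have the same model. They have the same cuspidal support, and hence the same twisted gamma factors, but they are not isomorphic.

\end{document}
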